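\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ii}{\mathrm i}
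\newcommand{\Dif}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\sI}{\mathsf I}
\newcommand{\sw}{\mathsf w}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title[Whiskered tori in almost periodic Hamiltonian systems]
{On the optimal decay condition for whiskered tori in almost periodic Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the \emph{a-posteriori} theorem of Fern\'andez-Mora, Haro and Mondelo on whiskered tori and their invariant bundles from quasi-periodic to almost periodic Hamiltonian systems. Under the same hypotheses on the approximate torus, the Hamiltonian may contain countably many further frequencies, with amplitudes $a_l$, provided that $\sum\sqrt{a_l}\log(1/a_l)$ is small. The torus and its reducible bundles then exist for most values of the new frequencies and depend analytically on the size of the forcing. The condition is optimal: for every sequence of amplitudes for which the sum diverges, the Lindstedt series of a forced rotator diverges for almost all frequencies. For $M$ forcing terms of equal size, the threshold has the exact order $(M\log M)^{-2}$.
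\end{abstract}

\maketitle

\section{Introduction}

Consider an invariant torus of a Hamiltonian system, and add a forcing with many frequencies. How small does the forcing have to be for the torus to survive? For a fixed number of frequencies this is a classical question of KAM theory. The usual answer rests on a Diophantine condition whose exponent grows with that number, and it deteriorates quickly when frequencies are added.

Theorems in \emph{a-posteriori} format deduce the existence of a torus from an approximate solution of its invariance equation. They were obtained for Lagrangian tori in \cite{LGJV} and for whiskered tori in \cite{FLS}. Sharper smallness conditions for Lagrangian tori appear in \cite{Vil,FH}, and Lagrangian tori of quasi-periodic Hamiltonians are treated in \cite{CHP}. Our starting point is the theorem of Fern\'andez-Mora, Haro and Mondelo \cite{FHM}, which validates a whiskered torus of a quasi-periodic Hamiltonian together with its stable and unstable bundles. It requires the error to be below a multiple of $\gamma^4\delta^{4\tau}$. Here $\delta$ is a loss of analyticity, $\gamma$ is the Diophantine constant, and the exponent $\tau$ is at least the number of external frequencies. For $\delta<1$ this quantity is exponentially small in that number, and almost periodic Hamiltonians are excluded.

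With infinitely many frequencies one has to assume that the amplitudes decay. The spatial structures of P\"oschel \cite{Pos}, used for almost periodic forcing by Huang and Li \cite{HL}, ask for a decay faster than every power. So do the constructions of full dimensional tori in \cite{Bou,Cong,DFP}. Polynomial decay has recently been studied by Tong and Li \cite{TL} for nonlinear Schr\"odinger equations. They estimate the small divisors conditionally on successive bisections of the parameter intervals, which is the closest antecedent we know of our probabilistic argument. We are not aware of an earlier necessary and sufficient decay condition.

In this work we find such a condition. Keep the hypotheses of \cite{FHM}, and add to the Hamiltonian a forcing such as $\sum_m A_mf_m(z,\beta_mt)$, with $f_m$ periodic in the second variable and uniformly analytic. Theorem \ref{thm:KAM} shows that the torus and its bundles exist for most $\beta=(\beta_m)$ if
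\begin{equation}\label{eq:LlogL}
\sum_m\sqrt{A_m}\,\log(e+1/A_m)
\end{equation}
is small. No constant depends on the number of frequencies $\beta_m$. Theorem \ref{thm:sharp} shows that the conclusion, which includes analyticity in the size of the forcing, fails for a forced rotator and almost every $\beta$ whenever \eqref{eq:LlogL} is infinite. For $A_m=m^{-s}(\log m)^{-b}$ the condition reads $s>2$, or $s=2$ and $b>4$. The numbers $\sqrt{A_m}$ are the widths of the primary resonances, so Chirikov's overlap criterion \cite{Chi} suggests the condition $\sum\sqrt{A_m}<\infty$. The logarithm comes from resonances of high order. It is analogous to the one in the localization threshold on a tree \cite{AAT}.

The proof has a deterministic part and a probabilistic part. The first is a scheme of Arnold's type, with Nagumo norms, in which resonant terms are kept until they leave a shrinking cone, as in Koch's renormalization \cite{Koch}. It converges when a certain sum over trees is small. In the second part we observe the frequencies through a decreasing Cauchy noise, which turns the weights of the trees into martingales. We control them by a Lyapunov function that weighs each tree by its remaining lifetime, a device suggested by the recursion of \cite{CEGM,DR}. The noise is then removed by Jensen's inequality, using the decomposition of a tree into heavy paths \cite{ST}.

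Section \ref{sec:setting} fixes the setting. In Section \ref{sec:tori} we recall the theorem of \cite{FHM}, construct adapted coordinates and state the results. The iterative procedure occupies Section \ref{sec:scheme}, and the small divisors are estimated in Section \ref{sec:divisors}. We prove the KAM theorem in Section \ref{sec:proof} and its optimality in Section \ref{sec:sharp}.

\section{Setting}\label{sec:setting}

\subsection{Basic notation}
Let $\TT=\RR/2\pi\ZZ$, and let $\ZZ^{(\NN)}$ be the set of finitely supported integer sequences. Integer vectors carry the $\ell^1$ norm and other vectors the supremum norm. For fixed $d\ge1$ and $\ell\ge0$, we write angles, frequencies and Fourier indices as
\[
\vt=(\theta,\vp,\psi)\in\TT^d\times\TT^\ell\times\TT^\NN,\qquad
\Om=(\omega,\alpha,\beta),\qquad
\nu=(j,k,l)\in\ZZ^d\times\ZZ^\ell\times\ZZ^{(\NN)} .
\]
The vector $(\omega,\alpha)$ is fixed. The sequence $\beta$ ranges over $[1,2]^\NN$, with the product Lebesgue measure $\PP$. The letters $c,C$ denote positive constants, which may depend on the unforced system, on its torus and on the domains of analyticity. They never depend on $\beta$ or on the amplitudes of the forcing.

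\subsection{Symplectic and analytic setting}
Let $\cO\subset\RR^{2d+2}$ be an open set with an exact real-analytic symplectic form, and let $H:\cO\times\TT^\ell\to\RR$ be real-analytic. Fix $\sigma>0$ and a complex neighbourhood $\cV$ of $\cO\times\TT^\ell$. Given numbers $a_l=a_{-l}\ge0$, a \emph{forcing dominated by $a$} is a series
\[
F(z,\vp,\psi)=\sum_{l\in\ZZ^{(\NN)}}F_l(z,\vp)e^{\ii l\cdot\psi},
\qquad \sup_{\cV}|F_l|\le a_le^{-\sigma|l|},
\]
with holomorphic coefficients, which is real for real arguments. We measure $a$ by
\begin{equation}\label{eq:N}
\cN(a)=\sum_{l:\,a_l>0}\sqrt{a_l}\,\log(e+1/a_l).
\end{equation}
Suppose for instance that $F=\sum A_mf_m(z,\vp,\psi_m)$, with $|f_m|\le1$ on $\cV\times\{|\operatorname{Im}\psi_m|<2\sigma\}$. Then $F$ is dominated by a sequence for which \eqref{eq:N} is at most a constant times \eqref{eq:LlogL}.

We write $\phi_t(z;\vp,\psi)$ for the evolution operator of the Hamiltonian $(H+\eps F)(z,\vp+\alpha t,\psi+\beta t)$. The strip $\TT^\infty_\rho$ consists of the complex $\vt$ all of whose components have imaginary part less than $\rho$ in modulus. A function on it is called analytic if it is bounded, continuous in the product topology, and holomorphic in each variable.

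\subsection{The Poisson kernel}
For $s>0$ and $x\in\RR$ let
\[
P_s(x)=\frac1\pi\sum_{i\in\ZZ}\frac{s}{s^2+(x+i)^2}=\sum_{i\in\ZZ}e^{-2\pi|i|s}e^{2\pi\ii ix}.
\]
From the first expression,
\begin{equation}\label{eq:poisson}
P_{s/8}\ge\tfrac18P_s,\qquad
\Big|\log\frac{P_s(x+s\xi)}{P_s(x)}\Big|\le2\log(1+|\xi|),\qquad
\frac{s}{\pi(s+|x|)^2}\le P_s(x)\le\frac{Cs}{(s+|x|)^2},
\end{equation}
where only the last upper bound requires $s\le1$ and $|x|\le\frac12$. If $\xi$ is a standard Cauchy variable, then $\EE P_s(x+s'\xi)=P_{s+s'}(x)$.

\section{Partially hyperbolic invariant tori}\label{sec:tori}

We look for a parameterization $K$, bundles $W^\pm$ and a constant rate $\lambda$ such that, for all real $t$,
\begin{align}
\phi_t(K(\vt);\vp,\psi)&=K(\vt+t\Om),\label{eq:invK}\\
\Dif_z\phi_t(K(\vt);\vp,\psi)\,W^\pm(\vt)&=e^{\pm\lambda t}\,W^\pm(\vt+t\Om).\label{eq:invW}
\end{align}

\begin{definition}\label{def:nondeg}
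A \emph{non-degenerate whiskered torus} of $H$ is a real-analytic solution $(K_0,W_0^\pm,\lambda_0)$ of \eqref{eq:invK}--\eqref{eq:invW} for $\eps=0$, independent of $\psi$, with the following properties. The rate $\lambda_0$ is positive, $W_0^\pm$ do not vanish, and $\Dif_\theta K_0$ has rank $d$. Every vector whose orbit under the linearized flow is $o(|t|)$ as $t\to\pm\infty$ lies in the range of $\Dif_\theta K_0$. Lastly, for some $\gamma>0$ and $\tau\ge0$,
\begin{equation}\label{eq:dioph}
|j\cdot\omega+k\cdot\alpha|\ge\gamma(|j|+|k|)^{-\tau}\qquad\text{for all }(j,k)\ne0 .
\end{equation}
\end{definition}

\subsection{The quasi-periodic theorem}\label{sec:FHM}
The following result is \cite[Theorem 3.4]{FHM}. We use it without reproving it.

\begin{theorem}\label{thm:FHM}
Let $t_0>0$ and let $\mathcal R$ be the rotation of $\TT^{d-1+\ell}$ by $(\omega_*,t_0\alpha)$, assumed Diophantine with constants $\gamma_*>0$ and $\tau\ge d-1+\ell$. Let $K_*,W_*$ be maps on this torus, let $0<|\Lambda_*|<1$, and put, for $\eps=0$,
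\[
E_K=\phi_{t_0}(K_*;\vp)-K_*\circ\mathcal R,\qquad
E_W=\Dif_z\phi_{t_0}(K_*;\vp)W_*-\Lambda_*W_*\circ\mathcal R .
\]
Assume the following.
\begin{itemize}
\item[$H_1$] The symplectic form, its primitive, a compatible almost complex structure, the induced metric, $H$ and the flow up to time $t_0$ extend holomorphically, with bounded derivatives, to a uniform complex neighbourhood of the complexified torus $K_*$.
\item[$H_2$] The maps $K_*$, $\Dif K_*$ and $W_*$ are real-analytic on a strip of width $\rho_*$ and continuous on its closure. The Gram matrix of $(\Dif_\theta K_*,\,X_H(K_*,\vp)-\Dif_\vp K_*\,\alpha,\,W_*)$ has a bounded inverse there.
\item[$H_3$] The average of the shear of the adapted frame of \cite[Section 3.1]{FHM} is invertible.
\end{itemize}
For $0<\rho_\infty<\rho_*$ and $0<3\delta_*<\rho_*-\rho_\infty$ there is a constant $\mathfrak C$, explicit in terms of these bounds, such that if
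\begin{equation}\label{eq:FHM}
\mathfrak C\max\Big\{\frac{\|E_K\|_{\rho_*}}{\gamma_*^4\delta_*^{4\tau}},\frac{\|E_W\|_{\rho_*}}{\gamma_*^2\delta_*^{2\tau}}\Big\}<1,
\end{equation}
then there is a triple $(K_\infty,W_\infty,\Lambda_\infty)$ for which both errors vanish. It satisfies $H_2$ and $H_3$ on the strip of width $\rho_\infty$, with $0<|\Lambda_\infty|<1$. Its distance to $(K_*,W_*,\Lambda_*)$ is at most an explicit multiple of the errors.
\end{theorem}

This triple defines a non-degenerate whiskered torus, which we call the \emph{validated torus}. Indeed, we may assume $\Lambda_\infty>0$, since otherwise we double $t_0$ and cover the torus twice. Put $\omega=(\omega_*,2\pi)/t_0$, $\lambda_0=-t_0^{-1}\log\Lambda_\infty$ and
\[
K_0(\theta',\theta_d,\vp)=\phi_s\big(K_\infty(\theta'-s\omega_*/t_0,\vp-s\alpha);\vp-s\alpha\big),\qquad s=t_0\theta_d/2\pi .
\]
In the adapted frame, $\Dif_z\phi_{t_0}$ is the direct sum of $\Lambda_\infty^{-1}$, $\Lambda_\infty$ and a unipotent block whose off-diagonal part is the shear. Transporting the first two directions by $e^{\mp\lambda_0s}\Dif_z\phi_s$ gives $W_0^\pm$. By $H_3$ and unique ergodicity, a vector of the unipotent block that is not tangent to the torus grows linearly.

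\subsection{Adapted coordinates}

\begin{lemma}\label{lem:coords}
Near a non-degenerate whiskered torus there is a real-analytic family of local symplectomorphisms $z=\Psi(\theta,I,p,q;\vp)$, with $\Psi=K_0$ on $\{I=p=q=0\}$, which transforms the system of $H$ into that of
\[
Z_0(I,pq)+O\big((|I|+|p|^2+|q|^2)^5\big),\qquad Z_0(I,J)=\omega\cdot I+\lambda_0J+O(|I|^2+|J|^2).
\]
Here $Z_0$ is a polynomial and $\partial_I^2Z_0(0)$ is invertible. On $\{I=p=q=0\}$, the vectors $\partial_p\Psi$ and $\partial_q\Psi$ are constant multiples of $W_0^+$ and $W_0^-$.
\end{lemma}

\begin{proof}
The linearized flow preserves the symplectic form, and the rotation is minimal. So the symplectic products of the columns of $\Dif_\theta K_0$ are constant, and they vanish by exactness. Their products with $W_0^\pm$ vanish because of the exponential rates. The product of $W_0^+$ and $W_0^-$ is constant. It is not zero, since otherwise these $d+2$ independent vectors would span an isotropic space. We normalize it and complete to an analytic symplectic frame $(\Dif_\theta K_0,Y,W_0^+,W_0^-)$ by the symplectic Gram--Schmidt process.

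The map $K_0+YI+pW_0^++qW_0^-$ pulls the form back to one that is standard at the points of the zero section. Moser's homotopy argument, with the radial primitive in $(I,p,q)$, makes it standard nearby. The correction is analytic in all variables, including $\vp$, and tangent to the identity along the zero section.

The transformed time dependent vector field is locally Hamiltonian and equals $\omega\cdot\partial_\theta$ on the zero section. The associated closed one-form therefore has no periods, and the field is Hamiltonian. By \eqref{eq:invW}, the Hamiltonian is $\omega\cdot I+\lambda_0pq+\frac12S(\theta,\vp)I\cdot I$ up to cubic terms.

Give $I$ weight $2$ and $p,q$ weight $1$, and carry out the Birkhoff normalization in weights $3$ to $9$. The divisors are $\ii(j\cdot\omega+k\cdot\alpha)+m\lambda_0$ with $m\in\ZZ$, and \eqref{eq:dioph} controls them. The generators contain no terms $Ip$ or $Iq$, so they fix the zero section and the vectors $\partial_p,\partial_q$ on it. Finally, a vector in the kernel of $\partial_I^2Z_0(0)$ has a constant linearized orbit, and so it is zero by Definition \ref{def:nondeg}.
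\end{proof}

\subsection{The KAM theorem}

\begin{theorem}[KAM theorem with almost periodic forcing]\label{thm:KAM}
Assume $H_1$, $H_2$, $H_3$ and \eqref{eq:FHM}, and let $(K_0,W_0^\pm,\lambda_0)$ be the validated torus. More generally, let it be any non-degenerate whiskered torus of $H$. There are $c,C,\rho>0$ such that, whenever
\[
\cN(a)\le c,
\]
there is a Borel set $\cG(a)\subset[1,2]^\NN$ with $\PP(\cG(a))\ge1-C\cN(a)^{1/4}$ and the following property. For every $\beta\in\cG(a)$, every forcing $F$ dominated by $a$ and every complex $\eps$ with $|\eps|<2$, equations \eqref{eq:invK}--\eqref{eq:invW} have a solution $(K,W^\pm,\lambda)$ satisfying:
\begin{itemize}
\item[i)] $K$ and $W^\pm$ are analytic on $\TT^\infty_{\rho/4}$. The solution is holomorphic in $\eps$, and real for real arguments.
\item[ii)] On that strip, $|K-K_0|+|W^\pm-W_0^\pm|+|\lambda-\lambda_0|\le C\cN(a)^{1/4}$.
\end{itemize}
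In particular, if $\cN(a)<\infty$, then for almost every $\beta$ there is a solution as in i) for all sufficiently small $|\eps|$.
\end{theorem}

To state the converse, let $d=1$, $\ell=0$ and $\omega=\frac32$, and consider
\begin{equation}\label{eq:rotator}
H=\tfrac32I+\tfrac12I^2+pq,\qquad F=2\sum_mA_m\cos(\theta-\psi_m),\qquad A_m\ge0,\quad\sum A_m<\infty .
\end{equation}
The circle $I=p=q=0$ is a non-degenerate whiskered torus, and polar coordinates identify a neighbourhood of it with an open set of $\RR^4$. An \emph{analytic family of radius $r$} is a family of continuous solutions of \eqref{eq:invK}, holomorphic in $|\eps|<r$ and real at $\eps=0$, whose angular component is $\theta+y_\eps(\vt)$ with $|y_\eps|\le1$ for real $\vt$. Its Taylor series in $\eps$ is the Lindstedt series.

\begin{theorem}[Optimality]\label{thm:sharp}
For the system \eqref{eq:rotator} the following hold.
\begin{itemize}
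\item[i)] If \eqref{eq:LlogL} is finite, then for almost every $\beta$ there is an analytic family of positive radius. If \eqref{eq:LlogL} is infinite, then for almost every $\beta$ there is none.
\item[ii)] Let $A_m=1$ for $m\le M$ and $A_m=0$ for $m>M$. For every $\eta>0$ there is $c_\eta>0$ such that, for all $M\ge2$, a family of radius $c_\eta(M\log M)^{-2}$ exists with probability at least $1-\eta$. For a suitable absolute constant $C$, the probability that a family of radius $C(M\log M)^{-2}$ exists tends to zero as $M\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
For $a=0$, Theorem \ref{thm:KAM} reduces to Theorem \ref{thm:FHM}. For $M$ additional terms of equal size it replaces the factor $\delta_*^{4\tau}$, with $\tau\ge M$, by $(M\log M)^{-2}$. The frequencies $(\omega,\alpha)$ remain prescribed, and the condition on $\beta$ is the smallness of the sum \eqref{eq:S} below, which involves $a$ but not $F$. Unlike \cite{FHM}, we do not compute numerical values of the constants.
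\end{remark}

\begin{remark}
Theorem \ref{thm:sharp} concerns the conclusion of Theorem \ref{thm:KAM} as stated, with analyticity in $\eps$. It does not exclude tori for individual real values of $\eps$. When $\sum\sqrt{A_m}=\infty$, even these may fail to exist. Take $H=\omega\cdot I+I_1I_2+pq$ with $\omega_1=\frac32$, and $F=2\sum A_m\cos(\theta_1-\psi_m)$. On a continuous invariant torus with angles $\theta+y$, the functions $I_2$ and $y_1$ are constant for almost every $\beta$. Then $y_2$ has Fourier coefficients of modulus $|\eps|A_m(\frac32-\beta_m)^{-2}$. For $\eps\ne0$ these are almost surely unbounded, by the Borel--Cantelli lemma.
\end{remark}

\section{Torus and bundle corrections}\label{sec:scheme}

We work in the coordinates of Lemma \ref{lem:coords}. Let $\cN=\cN(a)>0$ be small and put
\[
h_0=\cN^{1/2},\qquad h_n=8^{-n}h_0,\qquad N(\nu)=|\nu|+1 .
\]
To absorb the remainder of Lemma \ref{lem:coords}, we replace $a_0$ by $a_0+h_0^5$, keeping the value of $\cN$. After this change, \eqref{eq:N} is at most $C\cN$ and $a_l\le2\cN^2$. The Hamiltonian is $Z_0+\sum_\nu f_\nu(I,p,q)e^{\ii\nu\cdot\vt}$. There are constants $\rho\in(0,1]$ and $C_0\ge1$ such that, for $|I|<2h_0$ and $|p|,|q|<2\sqrt{h_0}$,
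\begin{equation}\label{eq:leaves}
|f_\nu|\le h_0^2\,w(\nu)^2,\qquad w(\nu):=C_0h_0^{-1}\sqrt{a_l}\,e^{-8\rho N(\nu)} .
\end{equation}

\subsection{Trees and the non-resonance condition}
A \emph{leaf} is an index $\nu$ with $a_l>0$. A \emph{tree} is a leaf or an ordered pair of trees $[T',T'']_n$, marked with a \emph{step} $n\ge0$. The trees $T'$ and $T''$ are its children. The occurrences of subtrees that are not leaves are the \emph{vertices}. The \emph{momentum} $\nu(T)$ and the \emph{order} $N(T)$ are the sums of $\nu$ and of $N(\nu)$ over the leaves of $T$.

Let $B,C_1\ge1$ be the constants fixed in Section \ref{sec:coho}. A tree is \emph{resonant at step $n$} if its momentum and order satisfy
\[
\nu\ne0\ \text{ and }\ |\nu\cdot\Om|\le BNh_n,\qquad\text{or}\qquad\nu=0\ \text{ and }\ Nh_n>1 .
\]
We define sets $\cA_n=\cA_n(\beta)$ of \emph{admissible} trees. For $n=0$ start from all the leaves. For $n\ge1$ start from the trees of $\cA_{n-1}$ that are resonant at step $n-1$. Then, in substeps $m=1,2,\dots$, adjoin all trees
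\begin{equation}\label{eq:newtree}
T=[\cdots[[T_0,T_1]_n,T_2]_n\cdots,T_r]_n,\qquad r\ge1,\quad N(T_1)=\dots=N(T_r)=m,
\end{equation}
where $T_0,\dots,T_r$ are present before substep $m$. For such a tree put $r(T)=r$. Notice that all trees of order $m$ are present before substep $m$.

The \emph{value} of an admissible tree is defined by $v_0(\nu)=w(\nu)$ and
\[
v_{n+1}(T)=8v_n(T),\qquad
v_n(T)=\Big(\frac{C_1N(T')}{r(T)}\Big)^{1/2}v_n(T')v_n(T'')\quad\text{if }T=[T',T'']_n .
\]
The factor in parentheses is at least $1$. Our non-resonance condition is the smallness of
\begin{equation}\label{eq:S}
\cS(\beta)=\sum_{n\ge0}\sum_{T\in\cA_n}v_n(T)e^{\rho N(T)} .
\end{equation}
Let $e_{n,m}$ be the sum of $v_n(T)^2e^{\rho m}$ over the trees of order $m$ in $\cA_n$, and let $e_n=\sum_me_{n,m}$. Then $\sum_ne_n\le\cS^2$.

\subsection{The cohomological equation}\label{sec:coho}
At step $n$ we have a centre $I_n$, with $I_0=0$, and a function $Z_n(I,J)$ that is holomorphic for $|I-I_n|<2h_n$ and $|J|<4h_n$. They satisfy
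\begin{equation}\label{eq:Z}
\partial_IZ_n(I_n,0)=\omega,\qquad|\lambda_n-\lambda_0|\le c_0,\qquad|\Dif^2Z_n-\Dif^2Z_0(0)|\le c_0,
\end{equation}
where $\lambda_n=\partial_JZ_n(I_n,0)$ and $c_0$ is a small constant. For a suitable $B$ and small $h_0$, it follows that $|\partial_IZ_n-\omega|\le Bh_n/4$ and $|\partial_JZ_n-\lambda_0|\le\lambda_0/2$. Define
\begin{gather*}
\cD_n(s)=\{|I-I_n|<sh_n,\ |p|,|q|<s\sqrt{h_n}\},\\
\|f\|_{n,N}=h_n^{-2}\sup_{1\le s<2}(2-s)^{2N-2}\sup_{\cD_n(s)}|f| .
\end{gather*}
A \emph{term} of momentum $\nu$ and order $N\ge\max\{1,|\nu|\}$ is a function $f(I,p,q)e^{\ii\nu\cdot\vt}$, and its norm is that of its coefficient. Let $R_s(p,q)=(e^{\ii s}p,e^{-\ii s}q)$, and let $\bar f$ be the average of $f\circ R_s$ over $s$. For a term $f$, put $f^\circ=\bar f$ if $\nu=0$ and $f^\circ=0$ otherwise. The Poisson bracket is normalized by $\{\theta_i,I_i\}=\{p,q\}=1$, and
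\[
\mathfrak L\chi=\alpha\cdot\partial_\vp\chi+\beta\cdot\partial_\psi\chi+\{\chi,Z_n\}.
\]

\begin{lemma}\label{lem:coho}
Let $f$ be a term whose momentum $\nu$ and order $N$ are not resonant at step $n$. There is a term $\chi$ of the same momentum and order such that $\mathfrak L\chi=f-f^\circ$ and
\begin{equation}\label{eq:coho}
\|\chi\|_{n,N}\le\frac{C}{Nh_n}\|f\|_{n,N},\qquad\|\chi-\bar\chi\|_{n,N}\le C\|f\|_{n,N}.
\end{equation}
Moreover, there is a constant $C_1\ge1$ such that, for every term $g$ of order $N'$,
\begin{equation}\label{eq:bracket}
\|\{g,\chi\}\|_{n,N+N'}\le C_1N'\,\|g\|_{n,N'}\|f\|_{n,N}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda=\partial_JZ_n$ and $\zeta=(\nu\cdot\Om+j\cdot(\partial_IZ_n-\omega))/\Lambda$. Both are invariant under $R_s$, and the equation reads
\begin{equation}\label{eq:ode}
\frac{d}{ds}\chi\circ R_s=\zeta\,\chi\circ R_s+\frac{\ii}{\Lambda}(f-f^\circ)\circ R_s .
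\end{equation}
Suppose $\nu\ne0$. Then $|\Lambda\zeta-\nu\cdot\Om|\le|\nu\cdot\Om|/4$ and $|\arg\Lambda|\le\pi/6$, so $|\Lambda\operatorname{Re}\zeta|\ge|\nu\cdot\Om|/2$. The solution
\[
\chi=\frac{\ii}{\Lambda(e^{-2\pi\zeta}-1)}\int_0^{2\pi}e^{-\zeta s}f\circ R_s\,ds
\]
has norm at most $2\|f\|_{n,N}/|\nu\cdot\Om|$. This is the first bound. It also shows that the right-hand side of \eqref{eq:ode} has norm at most $C\|f\|_{n,N}$, which gives the second. If $\nu=0$, then $\zeta=0$, and we take the solution with zero average. Its norm is at most $C\|f\|_{n,N}$, and $Nh_n\le1$.

Cauchy's estimate between the radii $s$ and $s+(2-s)/(2N)$ shows that a derivative of a term of order $N$ costs a factor $CN/((2-s)h_n)$ in $I$, and $CN/((2-s)\sqrt{h_n})$ in $p$ or $q$. A derivative in $\theta$ costs $N$. Since $(2N-2)+(2N'-2)+2=2(N+N')-2$, we get
\[
\|\{g,\chi\}\|_{n,N+N'}\le Ch_nNN'\|g\|_{n,N'}\|\chi\|_{n,N},
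\]
and \eqref{eq:bracket} follows.
\end{proof}

\subsection{The iterative lemma}
The \emph{variables of level $n$} are $\theta$, $\sI=(I-I_n)/h_n$ and $\sw=(p,q)/\sqrt{h_n}$. In these variables, Hamiltonians are divided by $h_n$.

\begin{lemma}[The iterative lemma]\label{lem:iter}
Assume that $h_0$ and $\cS(\beta)$ are small enough. For every $n$ there are $I_n$ and $Z_n$ satisfying \eqref{eq:Z}, and a Hamiltonian $H_n=Z_n+\sum f_T$, with the following properties.
\begin{itemize}
\item[i)] $H_0$ is the given Hamiltonian. The sum runs over the starting set of $\cA_n$, and $f_T$ is a term of momentum $\nu(T)$ with $\|f_T\|_{n,N(T)}\le v_n(T)^2$.
\item[ii)] $|I_{n+1}-I_n|+|\lambda_{n+1}-\lambda_n|\le Ch_ne_n$.
\item[iii)] A symplectic map $\Phi_n$, depending on $(\vp,\psi)$, takes solutions of $H_{n+1}$ to solutions of $H_n$. In the variables of level $n$, for $|\sI|,|\sw|\le\frac12$ and $\vt\in\TT^\infty_{\rho/2}$, it satisfies
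\begin{gather}
|\Phi_n-\mathrm{id}|+|\Dif\Phi_n-\mathrm{Id}|\le Ce_n,\label{eq:Phi1}\\
|\sw\circ\Phi_n-\sw|+|\partial_\sw((\theta,\sI)\circ\Phi_n)|\le Ce_n(|\sw|+h_n).\label{eq:Phi2}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
For $n=0$, property i) is \eqref{eq:leaves}. Suppose that $H_n$ has been constructed. In substep $m$ we apply Lemma \ref{lem:coho} to the term $f_T$ of each non-resonant tree of order $m$, and call the solution $\chi_T$. For these trees put $f_T^*=f_T-f_T^\circ$. For all other trees put $\chi_T=f_T^*=0$. Let $\Phi_{n,m}$ be the time-one map of $\chi=\sum\chi_T$, with $(\vp,\psi)$ frozen. Since $\mathfrak L\chi=\sum f_T^*$, the transformed Hamiltonian is the Lie series
\[
Z_n+\sum_T(f_T-f_T^*)+\sum_{r\ge1}\sum_{T_0,\dots,T_r}\frac1{r!}\Big\{\cdots\Big\{f_{T_0}-\frac{f_{T_0}^*}{r+1},\chi_{T_1}\Big\},\cdots,\chi_{T_r}\Big\}.
\]
We attach $f_T-f_T^*$ to $T$, and the summands of the last sum to the trees \eqref{eq:newtree}. A convex combination of $f_T$ and $f_T^\circ$ has norm at most that of $f_T$. By \eqref{eq:bracket}, every tree therefore carries a term of norm at most $v_n(T)^2$. In particular, the series converges absolutely on $\cD_n(1)\times\TT^\infty_\rho$.

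By \eqref{eq:coho}, on this set $\chi/h_n=O(e_{n,m})$ and $(\chi-\bar\chi)/h_n=O(h_ne_{n,m})$. So the flow of $\chi$ exists for complex times of modulus at most $2$ when $|\sI|,|\sw|\le\frac34$ and $\vt\in\TT^\infty_{3\rho/4}$, which justifies the expansion. The function $\bar\chi$ depends on $\sw$ only through the product of its two components. Hence Cauchy's and Gronwall's inequalities give \eqref{eq:Phi1}--\eqref{eq:Phi2} for $\Phi_{n,m}$ on that domain, with $e_{n,m}$ in place of $e_n$. These bounds add up under composition. Thus $\Phi_{n,1}\circ\dots\circ\Phi_{n,m}$ converges uniformly to a map $\Phi_n$ satisfying \eqref{eq:Phi1}--\eqref{eq:Phi2}. The transformed Hamiltonians also converge uniformly, because terms of order at most $m$ do not change after substep $m$.

In the limit, the terms of the non-resonant trees vanish or depend only on $(I,J)$. We add them to $Z_n$ and obtain $Z_{n+1}$. The added function is bounded by $h_n^2e_n$ for $|I-I_n|,|J|<h_n$. On the polydisc of half that radius, its first and second derivatives are at most $Ch_ne_n$ and $Ce_n$. The contraction
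\[
I\mapsto I-(\partial_I^2Z_0(0))^{-1}(\partial_IZ_{n+1}(I,0)-\omega)
\]
then gives $I_{n+1}$ and ii). The changes accumulated over all steps are $O(h_0+\cS^2)$, so \eqref{eq:Z} persists. Finally $\cD_{n+1}(2)\subset\cD_n(1)$, and hence $\|f\|_{n+1,N}\le64\|f\|_{n,N}$. This proves i) for $n+1$.
\end{proof}

\subsection{Convergence of the iterative procedure}

\begin{proposition}\label{prop:det}
If $h_0$ and $\cS(\beta)$ are small enough, then \eqref{eq:invK}--\eqref{eq:invW} have a solution as in Theorem \ref{thm:KAM}\,i), at distance at most $C\cS(\beta)^2$ from $(K_0,W_0^\pm,\lambda_0)$.
\end{proposition}

\begin{proof}
Measure points of level $n$ in the variables of that level, and tangent vectors by
\[
|\zeta|_n=|\zeta_\theta|+h_n^{-1}|\zeta_I|+|\zeta_p|+|\zeta_q| .
\]
Passing from level $n+1$ to level $n$ does not increase distances, norms, or the ratio $|\sw|/h_n$. It moves the centre by $O(e_n)$, and sends $\{|\sI|,|\sw|\le1\}$ into $\{|\sI|,|\sw|<\frac12\}$. So the compositions $\Phi_n\circ\dots\circ\Phi_{n'-1}$ are defined for $\vt\in\TT^\infty_{\rho/3}$ and are uniformly Lipschitz. By \eqref{eq:Phi2}, $\Phi_n$ multiplies $1+|\sw|/h_n$ by at most $1+Ce_n$. At points with $\sw=O(h_n)$, \eqref{eq:Phi1}--\eqref{eq:Phi2} give
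\begin{equation}\label{eq:tangent}
|\Dif\Phi_n\,\zeta-\zeta|_n\le Ce_n|\zeta|_n .
\end{equation}

Fix $\vt\in\TT^\infty_{\rho/4}$. For each $n'$ take a point of level $n'$ at distance $O(h_{n'})$ from $(\theta,0,0)$, and a vector $\zeta_{n'}$ at it with $|\zeta_{n'}-\partial_p|_{n'}\to0$. Their images at level $n$ are within $C\sum_{i\ge n}e_i+o(1)$ of $(\theta,0,0)$ and $\partial_p$, as $n'\to\infty$. By the uniform Lipschitz bound, the images of the points form a Cauchy sequence at each fixed level. By \eqref{eq:tangent} and the uniform continuity of the derivative of a fixed finite composition, so do the images of the vectors. The convergence is uniform in $\vt$ and $\eps$, and the limits do not depend on the choices.

Let $K(\vt)$ and $W^+(\vt)$ be the limits at level $0$. Define $W^-$ in the same way from $\partial_q$, and let $\lambda=\lim\lambda_n$. These objects are within $C\sum e_n\le C\cS^2$ of the unforced ones.

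In the variables of level $n$, the Hamiltonian $H_n/h_n$ is $\omega\cdot\sI+\lambda_n\sw_1\sw_2+O(h_n)$ up to a constant. For $|t|\le1$ its flow takes $(\theta,0,0)$ to within $O(h_n)$ of $(\theta+t\omega,0,0)$. It takes $\partial_p$ and $\partial_q$ to within $O(\sqrt{h_n})$ of $e^{\lambda_nt}\partial_p$ and $e^{-\lambda_nt}\partial_q$ in the norm $|\cdot|_n$. Mapping down to level $0$ and letting $n\to\infty$, we obtain \eqref{eq:invK}--\eqref{eq:invW}.

Every operation is holomorphic in $\eps$, and the trees do not depend on $\eps$. For real $\eps$, changing the sign of all the leaves of a tree conjugates its term, so the solution is real. It remains to apply $\Psi$ and to undo the normalization of $W_0^\pm$.
\end{proof}

\section{Estimates of the small divisors}\label{sec:divisors}

In this section we compare the values $v_n(T)$ with random weights whose sum can be controlled.

\subsection{Two counting lemmas}
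The \emph{heavy} child of a vertex $S$ is the one of larger order, or the left one in case of a tie. The other child is \emph{light}, and its order is denoted by $\mu(S)$. A \emph{heavy path} descends from a subtree to a leaf through heavy children. Let $L(T)$ be the number of leaves of $T$ and let
\[
\Gamma(T)=\sqrt{N(T)}+\sum_{S\text{ vertex of }T}\sqrt{\mu(S)} .
\]
The first lemma shows that factors $e^{C\Gamma(T)}$ are harmless.

\begin{lemma}\label{lem:count}
For every $t_1\ge1$, $\Gamma(T)\le2\sqrt{t_1}\,L(T)+2N(T)/\sqrt{t_1}$.
\end{lemma}

\begin{proof}
By induction on the tree, at most $\max\{0,N/t-1\}$ vertices have $\mu\ge t$. There are $L-1$ vertices in all. Hence
\[
\sum\sqrt{\mu(S)}\le\int_0^\infty\min\{L,N/t\}\frac{dt}{2\sqrt t}\le\sqrt{t_1}\,L+N/\sqrt{t_1}.
\]
The right-hand side also bounds $\sqrt N$.
\end{proof}

Let $\kappa_n(T)$ be the number of vertices of $T$ marked with the step $n$. Define $V_n(T)$ by $V_0(\nu)=w(\nu)$ and
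\[
V_{n+1}(T)=8V_n(T),\qquad V_n(T)=\frac{N(T)}{\kappa_n(T)}V_n(T')V_n(T'')\quad\text{if }T=[T',T'']_n .
\]

\begin{lemma}\label{lem:V}
For $T\in\cA_n$ we have $v_n(T)\le e^{C\Gamma(T)}V_n(T)$.
\end{lemma}

\begin{proof}
For a vertex $S=[S',S'']_{n'}$ write $\kappa(S)=\kappa_{n'}(S)$ and $m(S)=N(S'')$. Thus $m(S)$ is the substep in which $S$ was created. The factor of $S$ in $v_n(T)$ is at most its own square, and
\[
\frac{C_1N(S')}{r(S)}\le C_1\mu(S)\frac{N(S)}{m(S)r(S)} .
\]
So it suffices to prove $\prod\kappa(S)/(m(S)r(S))\le\prod6\mu(S)^2$. We do so for each maximal segment $S_1,\dots,S_b$ of a heavy path whose vertices have the same step, listed upwards. These segments partition the vertices.

The numbers $m(S_i)$ are nondecreasing. A tree of order $\mu$ has fewer than $\mu$ vertices, so $\kappa(S_i)\le\mu(S_1)+\dots+\mu(S_i)\le N(S_i)$. Call $S_i$ ordinary if $\mu(S_i)=m(S_i)$. If $S_i$ is not ordinary, then $\kappa(S_i)\le N(S_i)<2m(S_i)$. If $S_i$ is the $o$-th ordinary vertex, we split the sum at the last non-ordinary vertex below it and get $\kappa(S_i)\le(2+o)m(S_i)\le3o\,m(S_i)$.

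Let $b_m$ be the number of ordinary vertices with $m(S_i)=m$. They belong to a single expression \eqref{eq:newtree}, so their numbers $r(S_i)$ are distinct. Therefore
\[
\prod_i\frac{\kappa(S_i)}{m(S_i)r(S_i)}\le3^b\,\frac{(\sum b_m)!}{\prod b_m!}\le3^b\prod_m(2m^2)^{b_m}.
\]
The last inequality follows from the multinomial theorem and $\sum1/(2m^2)\le1$.
\end{proof}

\subsection{Random weights}
Let $\xi_{i,m}$, for $i\ge0$ and $m\in\NN$, be independent standard Cauchy variables, independent of $\beta$. Define
\[
\beta^{(n)}=\beta+\sum_{i\ge n}(8^{-i}-8^{-i-1})\xi_i,\qquad\Om_n=(\omega,\alpha,\beta^{(n)}).
\]
Each component converges almost surely. By the stability of the Cauchy law, for fixed $\beta$, $\nu$ and $n$,
\begin{equation}\label{eq:noise}
\nu\cdot\Om_n=\nu\cdot\Om+|l|8^{-n}\xi\qquad\text{with $\xi$ standard Cauchy.}
\end{equation}
Modulo $1$, every $\beta^{(n)}$ has the Haar distribution, and $\beta^{(0)}$ is independent of all the $\xi_i$. Let $\cF_n$ be the $\sigma$-algebra generated by $\beta^{(0)}$ modulo $1$ and $\xi_0,\dots,\xi_{n-1}$. For each $\nu$, the sequence
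\[
\pi_n(\nu)=P_{|l|8^{-n}}(\nu\cdot\Om_n)\quad\text{if }l\ne0,\qquad\pi_n(\nu)=1\quad\text{if }l=0,
\]
is a positive martingale for this filtration.

For a leaf, let $u(\nu)$ be the least power of two that is at least $\log(1/a_l)+8N(\nu)$. Then
\begin{equation}\label{eq:life}
w(\nu)\ge8^{-u(\nu)},\qquad\sum_\nu u(\nu)w(\nu)e^{5\rho N(\nu)}\le C\cN^{1/2}.
\end{equation}
The second inequality is the only place where the logarithm in \eqref{eq:N} is used. For a tree, let $u(T)$ be the maximum and $U(T)$ the sum of $u(\nu)$ over its leaves, so that $U\le Nu$. We think of $U(T)$ as a bound for the lifetime of $T$.

The \emph{top} child of a vertex is the one with larger $u$, or the left one in case of a tie. The other one is the \emph{side} child. The \emph{top path} of $T$ descends through top children to a leaf $\nu^*(T)$. With $Q=200/\rho$, we call $T$ \emph{fresh at step $n$} if $u(T)\ge Q(n+1)$.

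Let $\cT_0$ be the set generated by the leaves under $[\cdot,\cdot]_0$. Let $\cT_n$ be the set generated under $[\cdot,\cdot]_n$ by the trees of $\cT_{n-1}$ with $U\ge n+1$. These sets do not depend on $\beta$. We define on them three $\cF_n$-measurable weights. Let $C_2$ be the constant fixed in Lemma \ref{lem:compare}. For a leaf, put $x_0(\nu)=C_2w(\nu)$ and $y(\nu)=1$. When a tree passes to the next step, $y$ is unchanged and
\[
x_{n+1}(T)=x_n(T)\,\pi_{n+1}(\nu(T))/\pi_n(\nu(T)).
\]
For a tree created at step $n$, put
\[
x_n(T)=\frac{N(T)}{\kappa_n(T)}\,x_n(T_{\rm heavy})\,\tilde x_n(T_{\rm light}),\qquad
y(T)=\frac{N(T)}{\kappa_n(T)}\,y(T_{\rm top})\,x_n(T_{\rm side}).
\]
Here, for any $T\in\cT_n$,
\[
\tilde x_n(T)=
\begin{cases}
N(T)^{-2}\,x_0(\nu^*(T))\,y(T)\,P_{8^{-n}}(\nu(T)\cdot\Om_n)&\text{if $T$ is fresh at step $n$},\\
N(T)^{-1}x_n(T)&\text{otherwise}.
\end{cases}
\]
Fresh light children need this separate weight because they can prolong the life of a large tree by a large amount. Their total weight must be bounded pointwise, and not only in the mean.

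\subsection{Equidistribution of fresh leaves}
Put $\delta=\cN^{1/8}$. For a power of two $u$ and an integer $N$, the \emph{cell} $(u,N)$ is the set of leaves with $u(\nu)=u$ and $N(\nu)=N$. Define
\[
b_{u,N}=\sum_{\nu\in(u,N)}x_0(\nu)+\delta(uN)^{-2}e^{-5\rho N},\qquad b_u=\sum_Nb_{u,N}e^{5\rho N}.
\]
By \eqref{eq:life}, $\sum_uub_u\le C\delta$. Let $G_n\in\cF_n$ be the event that
\begin{equation}\label{eq:equi}
\sup_{\eta\in\RR}\sum_{\nu\in(u,N)}x_0(\nu)P_{8^{-n}}(\nu\cdot\Om_n+\eta)\le b_{u,N}\qquad\text{for all $N$ and all }u\ge Q(n+1).
\end{equation}

\begin{lemma}\label{lem:equi}
$\sum_n\PP(G_n^c)\le C\cN^{1/4}$.
\end{lemma}

\begin{proof}
Fix a cell, and let $z_l$ be the sum of $x_0(\nu)$ over its leaves with third component $l$. Then $z_l\le C\cN^{-1/2}\sqrt{a_l}\,e^{-7\rho N}$. If $z_l\ne0$, we have $a_l\le\min\{2\cN^2,e^{8N-u/2}\}$, and so $\sqrt{a_l}\le C\cN^{3/4}e^{\rho N-\rho u/16}$. Since $\sum\sqrt{a_l}\le C\cN$,
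\[
\Big(\sum_lz_l^2\Big)^{1/2}\le C\cN^{3/8}e^{-6\rho N-\rho u/32}.
\]
By the Fourier expansion of the Poisson kernel, the supremum in \eqref{eq:equi} exceeds $\sum x_0(\nu)$ by at most
\[
\sum_{i\ne0}e^{-2\pi|i|8^{-n}}\Big|\sum_{\nu\in(u,N)}x_0(\nu)e^{2\pi\ii i\nu\cdot\Om_n}\Big| .
\]
By the orthogonality of characters, this has expectation at most $8^n(\sum z_l^2)^{1/2}$. By Markov's inequality,
\[
\sum_n\PP(G_n^c)\le C\cN^{3/8}\delta^{-1}\sum_{u,N}(uN)^2\,8^{u/Q}e^{-\rho N-\rho u/32}.
\]
The series converges by the choice of $Q$.
\end{proof}

\subsection{A Lyapunov function}
A \emph{truncation} restricts the leaves to a finite set and bounds the order of the trees. It leaves finitely many trees and steps, and does not change their weights.

\begin{lemma}\label{lem:lyap}
Let $\cN$ be small. For every truncation there is an event $\cE$ with $\PP(\cE^c)\le C\cN^{1/4}$ on which
\begin{equation}\label{eq:sumx}
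\sum_n\sum_{T\in\cT_n}x_n(T)e^{2\rho N(T)}\le C\delta .
\end{equation}
The sum is over the truncated family, and the constants do not depend on the truncation.
\end{lemma}

\begin{proof}
We interpolate each step in continuous time. For $t\in[n,n+1)$ and $T\in\cT_n$, let $x(T)$, $\tilde x(T)$ and $y(T)$ denote the weights at step $n$ multiplied by $(t-n)^{\kappa_n(T)}$. They are constant for trees inherited from step $n-1$. The other trees have zero weight at $t=n$, and
\[
\dot x(T)=N(T)\,x(T_{\rm heavy})\,\tilde x(T_{\rm light}),\qquad\dot y(T)=N(T)\,y(T_{\rm top})\,x(T_{\rm side}).
\]
Let $R(u)=32\sum_{u'>u}u'b_{u'}$, which is nonincreasing and at most $\rho$. Define
\[
g(T)=e^{(s(t)+R(u(T)))N(T)},\qquad X=\sum_Tx(T)g(T),\qquad\tilde X=X+\sum_{u\ge Q(n+1)}b_u,
\]
where $s$ is the continuous solution of $\dot s=-16Q\tilde X$ with $s(0)=4\rho$. Notice that $g([T',T'']_n)\le g(T')g(T'')$.

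\emph{Fresh trees.} For a leaf $\nu$, let $\Xi_\nu$ be the sum of $yg/N$ over the trees with $\nu^*(T)=\nu$. Within a step,
\[
\dot\Xi_\nu\le(2X+\dot s)\sum_{\nu^*(T)=\nu}y(T)g(T)\le0 .
\]
Between steps, trees are only removed. Hence $\Xi_\nu\le e^{5\rho N(\nu)}$ at all times.

Now replace the leaf at the end of the top path of $T$ by another leaf of the same cell. This changes neither the top path nor membership in $\cT_n$, and it preserves $y$, $g$ and $N$. On $G_n$ we may thus sum over that leaf first, by \eqref{eq:equi}, and then over the rest of the tree, by the bound for $\Xi_\nu$. The result is
\begin{equation}\label{eq:fresh}
\sum_{u(T)=u}N\tilde xg\le b_u\quad\text{for }u\ge Q(n+1),\qquad\text{and hence}\qquad\sum_TN\tilde xg\le\tilde X .
\end{equation}

\emph{The Lyapunov function.} Put
\[
Y=\sum_T(2U-t)xg,\qquad Y'=\sum_TNUxg .
\]
Every tree that is present has $U\ge t$. Writing $1$ for the heavy child and $2$ for the light child of a new tree $T$, we get
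\begin{equation}\label{eq:Ydot}
\dot Y\le-X+\dot sY'+8\sum_{T_1,T_2}N_1(U_1+U_2)\,x(T_1)\tilde x(T_2)g(T).
\end{equation}
Assume that $G_n$ holds. If $u(T_2)\le QU_1$, then $U_1+U_2\le2QN_2U_1$. By \eqref{eq:fresh}, these pairs contribute at most $16QY'\tilde X=-\dot sY'$ to \eqref{eq:Ydot}.

For the remaining pairs, $u:=u(T_2)>QU_1$. Then $T_2$ is fresh, $u>u_1:=u(T_1)$ and $U_1+U_2\le2N_2u$. Moreover
\[
g(T)=g(T_1)g(T_2)e^{-N_1(R(u_1)-R(u))}.
\]
By \eqref{eq:fresh}, these pairs contribute at most
\[
16\sum_{T_1}x(T_1)g(T_1)\sum_{u>u_1}N_1ub_u\,e^{-N_1(R(u_1)-R(u))}\le\frac X2 .
\]
Indeed $32ub_u=R(u/2)-R(u)$, so the inner sum is at most $\frac1{32}\int_0^\infty N_1e^{-N_1r}dr$. We conclude that $\dot Y\le-X/2$ during step $n$, on $G_n$.

\emph{Conclusion.} Everything within step $n$ is $\cF_n$-measurable. At time $n+1$ some trees are removed, and the weights of the others are multiplied by factors of conditional expectation one. Therefore
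\[
\mathbf 1_{G_0\cap\dots\cap G_{n-1}}\Big(Y(n)+\frac12\int_0^nX\,dt\Big)
\]
is a nonnegative supermartingale. By \eqref{eq:life}, $Y(0)\le C\cN^{1/2}$. Let $\cE$ be the event that all the $G_n$ hold and $\int_0^\infty X\,dt\le\delta$. By Markov's inequality and Lemma \ref{lem:equi}, $\PP(\cE^c)\le C\cN^{1/4}$.

On $\cE$ we have $s\ge4\rho-16Q\delta-16\sum ub_u\ge3\rho$. Since $\kappa_n(T)+1\le N(T)$, integration over each step gives
\[
\sum_n\sum_Tx_n(T)e^{3\rho N(T)}/N(T)\le\int_0^\infty X\,dt\le\delta,
\]
which implies \eqref{eq:sumx}.
\end{proof}

\subsection{Removing the noise}

\begin{lemma}\label{lem:compare}
The constant $C_2$ can be chosen so that the following holds. If $\cE$ is any event and $\beta$ satisfies $\PP(\cE\mid\beta)\ge\frac12$, then for every $T\in\cA_n(\beta)\cap\cT_n$,
\[
v_n(T)\le e^{\rho N(T)}\,\EE\big[x_n(T)\mid\cE,\beta\big].
\]
\end{lemma}

\begin{proof}
Write $\EE'$ for this conditional expectation. A standard Cauchy variable satisfies $\EE'\log(1+|\xi|)\le2\EE\log(1+|\xi|)\le C$. Consider the seminorms $\sn{\nu}_i=|l|+8^i|\nu\cdot\Om|$. We have
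\begin{equation}\label{eq:cone}
\sn{\nu(S)}_i\le CN(S)\qquad\text{for all }S\in\cA_i .
\end{equation}
This holds on the starting set of $\cA_i$, by resonance at step $i-1$ or, for $i=0$, because $\Om$ is bounded. It extends to $\cA_i$ by the triangle inequality.

Unfolding the definition of $x_n(T)$ splits $T$ into paths, each ending at a leaf. The tree $T$ starts a heavy path. A light child hanging from a heavy path starts a top path if it is fresh at the step of its parent, and a heavy path otherwise. A side child hanging from a top path starts a heavy path.

Consider the path started by a subtree $S$ of order $N_*$. Let $n_*$ be the step of the parent of $S$, or $n_*=n$ if $S=T$. The ratio $x_n(T)/(C_2^{L(T)}V_n(T))$ is a product of one factor for each path, which we now estimate.

\emph{Top paths.} The factor is $N_*^{-2}8^{-n_*}P_{8^{-n_*}}(\nu(S)\cdot\Om_{n_*})$. By \eqref{eq:poisson}, \eqref{eq:noise} and \eqref{eq:cone}, it is at least $cN_*^{-4}(1+|\xi|)^{-2}$.

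\emph{Heavy paths.} For $0\le i<n_*$, let $\nu_i$ be the momentum of the subtree on the path that passes from step $i$ to step $i+1$. This subtree is resonant at step $i$. The factor is at least
\[
\frac1{N_*}\prod_{i=0}^{n_*-1}\frac{\pi_{i+1}(\nu_i)}{8\pi_i(\nu_i)} .
\]
If the path has $b$ vertices, the product telescopes into at most $b+1$ quotients. Let $\hat\pi_i$ be defined like $\pi_i$, with $\Om$ in place of $\Om_i$. By \eqref{eq:poisson} and \eqref{eq:noise}, replacing $\pi$ by $\hat\pi$ changes the $\EE'$-mean of the logarithm by at most $C(b+1)$.

Let $i_*$ be the least integer with $8^{i_*}\ge C_3N_*^{\tau+1}$, where $C_3$ is a large constant. By \eqref{eq:poisson}, each factor $\hat\pi_{i+1}/(8\hat\pi_i)$ is at least $1/64$. So the steps $i<i_*$ contribute at least $cN_*^{-C}$.

For $i\ge i_*$, resonance and \eqref{eq:dioph} force the component $l$ of $\nu_i$ to be nonzero. Also $|l|8^{-i}\le1$ and $|\nu_i\cdot\Om|\le\frac12$. By \eqref{eq:poisson}, $\hat\pi_{i'}(\nu_i)$ is then comparable to $8^{i'}|l|/\sn{\nu_i}_{i'}^2$ for $i'\in\{i,i+1\}$. If $n_*>i_*$, these steps thus contribute at least $c^{b+1}\Pi^{-2}$, where
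\[
\Pi=\prod_{i=i_*}^{n_*-1}\frac{\sn{\nu_i}_{i+1}}{\sn{\nu_i}_i}
=\frac{\sn{\nu_{n_*-1}}_{n_*}}{\sn{\nu_{i_*}}_{i_*}}\prod_{i=i_*+1}^{n_*-1}\frac{\sn{\nu_{i-1}}_i}{\sn{\nu_i}_i}.
\]
All the denominators are at least $1$, and the first numerator on the right is at most $CN_*$. The difference $\nu_i-\nu_{i-1}$ is the sum of the momenta of the light children attached at step $i$. By \eqref{eq:cone}, $\Pi\le CN_*\prod(1+C\mu)$, the product being over the vertices of the path.

\emph{Summation.} In both cases, the $\EE'$-mean of the logarithm of the factor is at least
\[
-C(1+\log N_*)-C\sum_{\text{vertices of the path}}(1+\log\mu).
\]
The sum of these losses over all paths is at most $C\Gamma(T)$. This is clear for the second terms, and for the first terms of the paths started by $T$ or by a light child. Any other path is started by a heavy child hanging from a top path. That top path was started by a light child, of order $\mu$ say. Going up along it, the order at least doubles whenever the side child is heavy. So it has at most $\log_2\mu$ heavy side children, and together they cost at most $C(1+\log\mu)^2\le C\sqrt\mu$.

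By Jensen's inequality and Lemma \ref{lem:V},
\[
\EE'x_n(T)\ge\exp\big(\EE'\log x_n(T)\big)\ge C_2^{L(T)}e^{-C\Gamma(T)}v_n(T),
\]
with $C$ independent of $C_2$. In Lemma \ref{lem:count} choose $t_1$ with $2C/\sqrt{t_1}\le\rho$, and then take $C_2=e^{2C\sqrt{t_1}}$.
\end{proof}

\section{Proof of the KAM theorem}\label{sec:proof}

Let $\cS'(\beta)$ be the sum \eqref{eq:S} restricted to $T\in\cA_n\cap\cT_n$. Fix a truncation, and let $\cE$ be the event of Lemma \ref{lem:lyap}. The set of $\beta$ with $\PP(\cE\mid\beta)<\frac12$ has measure at most $2\PP(\cE^c)\le C\cN^{1/4}$. For every other $\beta$, Lemma \ref{lem:compare} and \eqref{eq:sumx} bound the truncation of $\cS'(\beta)$ by $C_4\delta$, with $C_4$ independent of the truncation. Along an exhausting sequence of truncations these sums increase to $\cS'$. Hence the Borel set
\[
\cG(a)=\{\beta:\cS'(\beta)\le C_4\delta\}
\]
has measure at least $1-C\cN^{1/4}$.

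Let $\beta\in\cG(a)$, and take $\cN$ so small that $C_4\delta<\frac18$. We claim that $\cA_n\subset\cT_n$ for all $n$. This is clear for $n=0$. Suppose that it holds for $n$, and let $T\in\cA_n$. By \eqref{eq:life} and the definition of the value,
\[
8^{\,n-U(T)}\le v_n(T)\le\cS'(\beta)<\tfrac18 .
\]
So $U(T)\ge n+2$. Thus the starting set of $\cA_{n+1}$ lies in $\cT_{n+1}$, and the claim follows.

Consequently $\cS(\beta)=\cS'(\beta)\le C_4\cN^{1/8}$, and Proposition \ref{prop:det} gives i) and ii). The last assertion of Theorem \ref{thm:KAM} follows because $\cN(ra)\to0$ as $r\to0$ whenever $\cN(a)<\infty$. \qed

\section{Proof of optimality}\label{sec:sharp}

The existence statements of Theorem \ref{thm:sharp} follow from Theorem \ref{thm:KAM}, applied to $rF$. In case ii), with $r=c_\eta(M\log M)^{-2}$, the size \eqref{eq:N} is at most $C\sqrt{c_\eta}\log(1/c_\eta)$ for small $c_\eta$. We turn to the non-existence statements. The notation of this section is independent of that of Sections \ref{sec:scheme}--\ref{sec:proof}.

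\subsection{Positive Lindstedt coefficients}
The numbers $D_m=\frac32-\beta_m$ are independent and uniform on $[-\frac12,\frac12]$. Put $x_m=\sqrt{A_m}$ and $D_l=\sum l_mD_m$, and let $\mathbf e_m$ be the unit vectors. We discard the null set where $\nu\cdot\Om=0$ for some $\nu\ne0$. For multi-indices $l\ge0$, define $c_l,E_l\ge0$ recursively by $c_0=0$ and
\begin{equation}\label{eq:rec}
\sum_lE_l\zeta^l=\exp\Big(\sum_lc_l\zeta^l\Big),\qquad D_l^2c_l=\sum_{m:\,l_m\ge1}A_mE_{l-\mathbf e_m},
\end{equation}
where the $\zeta_m$ are formal variables. Then
\begin{equation}\label{eq:pos}
c_{l+\mathbf e_m}\ge\frac{x_m^2E_l}{(D_l+D_m)^2},\qquad
E_{l+l'}\ge E_lc_{l'}\quad\text{if $l_m=0$ and $l'_m=1$ for some $m$.}
\end{equation}
The second inequality is obtained by applying $\zeta_m\partial_{\zeta_m}$ to the exponential.

\begin{lemma}\label{lem:cauchy}
If there is an analytic family of radius $1$, then $c_l\le1$ for all $l$.
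\end{lemma}

\begin{proof}
With $\eta_m=\theta-\psi_m$, the invariance equation gives
\[
(\Om\cdot\partial_\vt)^2y=2\eps\sum A_m\sin(\eta_m+y).
\]
Expand $y=\sum\eps^ky_k$. The function $y_0$ is a real constant. By induction, $y_k$ contains only harmonics $e^{\ii l\cdot\eta}$ with $|l|\le k$. For $l\ge0$, $l\ne0$, comparison of the harmonics of top degree with \eqref{eq:rec} shows that the coefficient of $e^{\ii l\cdot\eta}$ in $\ii y_{|l|}$ is $(-e^{\ii y_0})^{|l|}c_l$. By Cauchy's estimate it has modulus at most $1$.
\end{proof}

\subsection{Adding a block of frequencies}
A \emph{stock} is a finite set $\cL\ni0$ of multi-indices $l\ge0$, with weights $0<w_l\le\min\{1,\sqrt{E_l}\}$ and $w_0=1$. Its \emph{mass} is $\sum w_l$, and its \emph{radius} is $\max|D_l|$.

\begin{lemma}\label{lem:block}
Let $t$ be a large integer and $\cM$ a finite set of indices with
\[
0<x_m\le8^{-6t}\quad(m\in\cM),\qquad X:=\sum_{m\in\cM}x_m\ge t^{-2}.
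\]
Fix $D_m$ for $m\notin\cM$. Let $\cL$ be a stock of mass $P$ and radius at most $\frac14$, whose elements vanish on $\cM$. Assume that the numbers $D_l$, $l\in\cL$, are more than $2\cdot8^{-t}$ apart. Then, outside an event of probability $Ce^{-t/3}$, the following hold.
\begin{itemize}
\item[i)] There is a stock contained in $\cL\cup(\cL+\cL+\{\mathbf e_m:m\in\cM\})$, of mass at least $P(1+PXt/36)$, whose radius exceeds that of $\cL$ by at most $8^{-t}$.
\item[ii)] If $PXt\ge160$, then $c_l\ge t^2$ for some $l$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $\cM$ into $\cM'$ and $\cM''$, each with $\sum x_m\ge X/3$. Divide $[-\frac12,\frac12)$ into half-open intervals $J$ of length $8^{-2t}/4$. The sum of the $x_m$ with $m\in\cM'$ and $D_m\in J$ has mean at least $X|J|/3$. Its variance is at most $8^{-6t}$ times its mean. By Chebyshev's inequality, all these sums are at least $X|J|/6$ outside an event of probability $Ct^28^{-2t}$. This event depends only on the numbers $\tilde D_m$, $m\in\cM'$, obtained by rounding $D_m$ down to a multiple of $8^{-3t}$. We condition on these numbers, outside the exceptional event.

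Call $m\in\cM'$ \emph{useful} if $|\tilde D_m+D_l|\le8^{-t}$ for some $l\in\cL$. By the separation assumption this $l=l(m)$ is unique. Put $d_m=\tilde D_m+D_{l(m)}$ and $x_m'=x_mw_{l(m)}$. Summing over $\cL$, we find that
\begin{equation}\label{eq:density}
\sum_{d_m\in J}x'_m\ge PX|J|/12\qquad\text{for every interval }J\subset[-8^{-t},8^{-t}]\text{ with }|J|\ge8^{-2t}.
\end{equation}
For $t<n\le2t$ let $J_n=[8^{-n},2\cdot8^{-n}]$.

\emph{Proof of i).} If $d_m\in J_n$, then $|D_m+D_{l(m)}|\le3\cdot8^{-n}$. By \eqref{eq:pos}, for each $l\in\cL$ we may add $l+l(m)+\mathbf e_m$ to the stock with the weight $w_lx'_m8^n/3$. These multi-indices are distinct. By \eqref{eq:density}, each of the $t$ values of $n$ adds a mass of at least $P^2X/36$.

\emph{Proof of ii).} Let $k=\lceil5\log_2t\rceil$. Choose $k$ distinct integers in $(t,2t]$. For each of them except the largest, choose a parent among the larger ones. This gives $(k-1)!\binom tk\ge(t/2)^k/k$ rooted trees. Label the nodes $n$ of such a tree with distinct useful indices $m(n)$, in such a way that, for every $n$, the sum of $d_m$ over $n$ and its descendants lies in $J_n$. Give the labelled tree the weight $\prod_nx'_{m(n)}8^n/3$, which is at most $1$.

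Choose the labels in increasing order of $n$. The condition at $n$ confines $d_{m(n)}$ to an interval of length $8^{-n}$ inside $[-8^{-t},8^{-t}]$. The labels already used have total weight at most $k8^{-6t}$. By \eqref{eq:density}, each node thus contributes a factor of at least $PX/40$. The total weight of the labelled trees is at least
\[
(PXt/80)^k/k\ge2^k/k\ge t^4 .
\]

A labelled tree is determined by its set $S$ of labels. To see this, let $n$ be its smallest node. The label of $n$ has $d_m\in J_n$, while all the others have $d_m\le\frac148^{-n}$. The label of the parent of $n$ has $d_m\le-\frac348^{-n}$, while all the others have $d_m\ge-\frac278^{-n}$. So we can recognize $n$ and both labels. We then merge the two nodes, adding their numbers $d_m$, and repeat.

Write $w_S$ for the weight, and $l_S=\sum_{m\in S}(\mathbf e_m+l(m))$. The rounding errors add up to at most $k8^{-3t}\le8^{-2t}$. By \eqref{eq:pos} and induction on the tree, $E_{l_S}\ge c_{l_S}\ge w_S^2$. Keep a subfamily of sets $S$ with total weight $W\in[t^4,t^4+1]$.

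For $x>0$, let $\Sigma(x)$ be the union of the intervals with centres $-D_{l_S}$ and radii $xw_S$. For $S\ne S'$, the conditional density of $D_{l_S}-D_{l_{S'}}$ is at most $8^{3t}$. So the pairwise intersections of these intervals have expected total length at most $4x^2W^28^{3t}$. Outside an event of probability $4W8^{-3t}$, we therefore have $|\Sigma(x)|\ge xW$ for $x=8^{-6t}$. The same inequality then holds for all smaller $x$, since $|\Sigma(x)|/x$ is nonincreasing.

These sets lie in $[-\frac12,\frac12]$ and are independent of the $D_m$ with $m\in\cM''$. The probability that $D_m\notin\Sigma(x_m/t)$ for all $m\in\cM''$ is at most $\exp(-WX/(3t))\le e^{-t/3}$. Otherwise $|D_m+D_{l_S}|\le x_mw_S/t$ for some $m$ and $S$, and \eqref{eq:pos} gives $c_{l_S+\mathbf e_m}\ge t^2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:sharp}}
A family of radius $r$ for the amplitudes $A_m$ is a family of radius $1$ for the amplitudes $rA_m$.

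For ii), we thus take $x_m=\sqrt C/(M\log M)$ for $m\le M$. Let $t$ be the largest integer with $x_m\le8^{-6t}$, and let $\cL=\{0\}$. Then $t$ is comparable to $\log M$, and $Xt\ge160$ if $C$ is a large absolute constant and $M$ is large. Lemmas \ref{lem:block}\,ii) and \ref{lem:cauchy} give the result.

For i), the divergence of \eqref{eq:LlogL} is not affected by a factor $r$, and countably many values of $r$ suffice. So it is enough to show that almost surely $c_l>1$ for some $l$. If $\sum x_m=\infty$, this follows from $c_{\mathbf e_m}=x_m^2/D_m^2$ and the Borel--Cantelli lemma.

Suppose that $\sum x_m<\infty$. For a power of two $t$ let
\[
\cM_t=\{m:8^{-12t}<x_m\le8^{-6t}\},\qquad X_t=\sum_{m\in\cM_t}x_m .
\]
Then $\sum_ttX_t=\infty$, and $\#\cM_t\le8^{12t}$ for large $t$. Discard the $t$ with $X_t<t^{-2}$, and keep a suitable residue class of $\log_2t$ modulo $6$. We obtain a sequence with $t_{i+1}\ge64t_i$, $X_{t_i}\ge t_i^{-2}$ and $\sum y_i=\infty$, where $y_i=t_iX_{t_i}$. Its first term can be taken as large as we wish.

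Define deterministic sets by $\cL_1^*=\{0\}$ and
\[
\cL^*_{i+1}=\cL_i^*\cup(\cL_i^*+\cL_i^*+\{\mathbf e_m:m\in\cM_{t_i}\}).
\]
By induction, $\#\cL_i^*\le8^{t_i/4}$. Outside an event of probability $4\cdot8^{-t_i/2}$, the numbers $D_l$, $l\in\cL^*_i$, are more than $2\cdot8^{-t_i}$ apart.

Starting from $\cL_1=\{0\}$, apply Lemma \ref{lem:block} to the blocks $\cM_{t_i}$ in turn, each time conditionally on the previous blocks. Outside an event of probability $Ce^{-t_1/3}$, all its conclusions hold at every stage. We obtain stocks $\cL_i\subset\cL_i^*$ of radius at most $\sum8^{-t_i}\le\frac14$, whose masses satisfy
\[
P_{i+1}\ge P_i(1+P_iy_i/36).
\]
If $P_iy_i<160$ for all $i$, then $1/P_i-1/P_{i+1}\ge y_i/196$ for all $i$, which contradicts $\sum y_i=\infty$. So Lemma \ref{lem:block}\,ii) applies at some stage, and $c_l\ge t_1^2$ for some $l$. Letting $t_1\to\infty$ completes the proof. \qed

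\begin{thebibliography}{CEGM84}

\bibitem[AAT73]{AAT}
R.~Abou-Chacra, P.~W. Anderson and D.~J. Thouless, \emph{A selfconsistent theory of localization}, J. Phys. C \textbf{6} (1973).

\bibitem[Bou05]{Bou}
J.~Bourgain, \emph{On invariant tori of full dimension for 1D periodic NLS}, J. Funct. Anal. \textbf{229} (2005).

\bibitem[CHP25]{CHP}
R.~Calleja, A.~Haro and P.~Porras, \emph{Constructive approaches to QP-time-dependent KAM theory for Lagrangian tori in Hamiltonian systems}, arXiv:2503.09740.

\bibitem[Chi79]{Chi}
B.~V. Chirikov, \emph{A universal instability of many-dimensional oscillator systems}, Phys. Rep. \textbf{52} (1979).

\bibitem[CEGM84]{CEGM}
P.~Collet, J.-P. Eckmann, V.~Glaser and A.~Martin, \emph{Study of the iterations of a mapping associated to a spin glass model}, Comm. Math. Phys. \textbf{94} (1984).

\bibitem[Con21]{Cong}
H.~Cong, \emph{The existence of full dimensional KAM tori for nonlinear Schr\"odinger equation}, arXiv:2103.14777.

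\bibitem[DR14]{DR}
B.~Derrida and M.~Retaux, \emph{The depinning transition in presence of disorder: a toy model}, J. Stat. Phys. \textbf{156} (2014).

\bibitem[DFP26]{DFP}
D.~Dolgopyat, B.~Fayad and J.~Paradela, \emph{Kolmogorov invariant torus theorem for weakly interacting particles I: Full dimensional tori}, arXiv:2605.15928.

\bibitem[FHM24]{FHM}
\'A.~Fern\'andez-Mora, \`A.~Haro and J.~M. Mondelo, \emph{On the convergence of flow map parameterization methods for whiskered tori in quasi-periodic Hamiltonian systems}, arXiv:2411.11772.

\bibitem[FH23]{FH}
J.-Ll. Figueras and A.~Haro, \emph{A modified parameterization method for invariant Lagrangian tori for partially integrable Hamiltonian systems}, arXiv:2304.10205.

\bibitem[FLS09]{FLS}
E.~Fontich, R.~de~la Llave and Y.~Sire, \emph{Construction of invariant whiskered tori by a parameterization method. Part I: Maps and flows in finite dimensions}, J. Differential Equations \textbf{246} (2009).

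\bibitem[HL17]{HL}
P.~Huang and X.~Li, \emph{Persistence of invariant tori in integrable Hamiltonian systems under almost periodic perturbations}, arXiv:1706.05618.

\bibitem[Koc99]{Koch}
H.~Koch, \emph{A renormalization group for Hamiltonians, with applications to KAM tori}, Ergodic Theory Dynam. Systems \textbf{19} (1999).

\bibitem[LGJV05]{LGJV}
R.~de~la Llave, A.~Gonz\'alez, \`A.~Jorba and J.~Villanueva, \emph{KAM theory without action-angle variables}, Nonlinearity \textbf{18} (2005).

\bibitem[P\"os90]{Pos}
J.~P\"oschel, \emph{Small divisors with spatial structure in infinite dimensional Hamiltonian systems}, Comm. Math. Phys. \textbf{127} (1990).

\bibitem[ST83]{ST}
D.~D. Sleator and R.~E. Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. \textbf{26} (1983).

\bibitem[TL26]{TL}
Z.~Tong and Y.~Li, \emph{What is the fate of full-dimensional tori with polynomial decay in nonlinear Schr\"odinger equations?}, arXiv:2610.22072.

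\bibitem[Vil17]{Vil}
J.~Villanueva, \emph{A new approach to the parameterization method for Lagrangian tori of Hamiltonian systems}, J. Nonlinear Sci. \textbf{27} (2017).

\end{thebibliography}

\end{document}
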